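# A maximum-principle proof of convergence for the discretized rough fractional heat equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deya and Marty introduced a fully discrete scheme for the linear heat equation on $[0,1]\times\mathbb R$ driven by a rough fractional noise, and proved its almost sure convergence in negative-order Sobolev spaces. We give a short, self-contained proof of their theorem. The scheme satisfies a discrete maximum principle, so a single comparison with $x^2+3t$ controls the discretization of the noise, the discretization of the heat operator and the truncation of the domain.

The argument covers a larger range of the cut-off parameter $\kappa$ and gives every convergence exponent below the optimal one. The optimal exponent is proportional to $\kappa$, a factor missing from the preprint statement of the theorem.

## 1. Introduction and main result

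### 1.1. Introduction

This note concerns the numerical approximation of the equation

$$
\partial_t\Psi=\Delta\Psi+\partial_t\partial_xB,\qquad \Psi_0=0,\qquad t\in[0,1],\ x\in\mathbb R, \tag{1.1}
$$

where $B$ is a fractional sheet whose Hurst indexes $H_0,H_1\in(0,1)$ satisfy

$$
\alpha_0:=1-(2H_0+H_1)>0 .
$$

For white noise, approximation schemes are well understood: see Gyöngy [6] and Davie and Gaines [1] for finite differences, and Walsh [10] for finite elements. Fractional sheets are considered, for instance, by Nie, Sun and Deng [8]. When $\alpha_0>0$, the solution of (1.1) is only a distribution in space. A convergent scheme for this regime was constructed by Deya and Marty [3], and theirs is the only proof of its convergence that we know of. All our references to statements in [3] are to the preprint of May 2021.

The proof in [3] passes through two intermediate processes. The first solves (1.1) with a frequency-truncated noise. The second solves it with a piecewise constant noise. They are compared by Fourier estimates in negative Sobolev norms, and the second is compared with the scheme by an $L^2$ finite element analysis on a growing interval. These two comparisons occupy Sections 3 and 4 of [3].

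We dispense with the second process, and thus with both comparisons. Two steps remain.

**(1) Construction of the solution.** We sum the contributions of dyadic frequency shells, whose sizes are given by scaling.

**(2) Discretization.** By linearity, it is enough to run the scheme with a plane wave as its source. The exact solution is then explicit and smooth, and the error is bounded by Taylor's formula and the maximum principle.

In both steps, Doob's inequality makes the random constant independent of the frequency cut-off.

The scheme and the spectral representation of the solution are taken from [3], which follows [2] for the latter. Our deterministic tools are classical. The maximum principle for the $\theta$-method is in [7, Chapter 2], its finite element versions go back to Fujii [4] (see also [9]), and quadratic comparison functions go back to Gerschgorin [5]. We prove what we need of these tools, and we use no estimate from [3].

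### 1.2. The discretization scheme

Let $\widehat W$ be the Fourier transform of a real white noise on $\mathbb R^2$. All Fourier transforms are unitary. For $R\ge1$, put $D_R:=\{|\xi|\le R^2,\ |\eta|\le R\}$ and

$$
B^R_t(x):=c_H\int_{D_R}\frac{e^{\imath\xi t}-1}{|\xi|^{H_0+\frac12}}\,\frac{e^{\imath\eta x}-1}{|\eta|^{H_1+\frac12}}\,\widehat W(d\xi,d\eta).
$$

The same integral over $\mathbb R^2$ is the sheet $B$. The value of the normalizing constant $c_H>0$ plays no role.

Fix $\kappa>0$ and $n\ge1$, and set

$$
R=2^{\kappa n},\qquad \tau=2^{-4n},\qquad h=2^{-2n},\qquad N=2^{3n+1},\qquad t_i=i\tau,\qquad x_j=jh .
$$

The noise is sampled on a coarser grid, of mesh $2^{-n}$. Let $\square_{k,\ell}$ be the rectangular increment of $B^R$ over the cell $2^{-n}([k,k+1]\times[\ell,\ell+1])$, that is, the integral of $\partial_t\partial_xB^R$ over this cell. With $k=\lfloor2^nt_i\rfloor$ and $\ell=\lfloor2^nx_j\rfloor$, define

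$$
\delta B_{ij}:=\begin{cases}\square_{k,\ell}&\text{if }2^nx_j>\ell,\\[2pt] \frac12(\square_{k,\ell-1}+\square_{k,\ell})&\text{if }2^nx_j=\ell.\end{cases}
$$

Starting from $v_0^j=0$, with boundary values $v_i^{\pm N}=0$, solve

$$
4v_{i+1}^j-\tfrac54\big(v_{i+1}^{j-1}+v_{i+1}^{j+1}\big)=v_i^j+\tfrac14\big(v_i^{j-1}+v_i^{j+1}\big)+\frac3{2^{2n+1}}\,\delta B_{ij}\tag{1.2}
$$

for $|j|<N$ and $0\le i<2^{4n}$. Each step has a unique solution, by strict diagonal dominance. The approximation $\bar\Psi^{\kappa,n}_{t_i}$ is the piecewise linear function with value $v_i^j$ at $x_j$, extended by zero outside $[-2^{n+1},2^{n+1}]$. This is the scheme of [3, Section 1.2].

### 1.3. The convergence statement

Write $\langle\lambda\rangle=(1+\lambda^2)^{1/2}$, and let $\|g\|_{-\alpha}=\|\langle\cdot\rangle^{-\alpha}\widehat g\|_{L^2}$ be the norm of $\mathcal H^{-\alpha}(\mathbb R)$. Let $G$ be the heat kernel and set

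$$
\Psi^R_t:=\int_0^tG_{t-s}*(\partial_t\partial_xB^R)_s\,ds .
$$

As in [3], the solution $\Psi$ of (1.1) is the local limit of $\Psi^R$ as $R\to\infty$. Its existence is proved in Section 2.

**Theorem 1.1.** *Let $\alpha>\alpha_0$, let $\rho\in\mathcal C_c^\infty(\mathbb R)$, and let*

$$
0<\nu<\nu_*:=\min(2H_0,\ \alpha-\alpha_0).
$$

*There is a random variable $C=C(\rho,H_0,H_1,\alpha,\nu)$, with finite moments of all orders, such that for all $0<\kappa\le\frac15$ and $n\ge1$, almost surely,*

$$
\max_{0\le i\le2^{4n}}\big\|\rho\,(\bar\Psi^{\kappa,n}_{t_i}-\Psi_{t_i})\big\|_{-\alpha}\le C\,2^{-\nu\kappa n}.\tag{1.3}
$$

The theorem follows by adding the bounds of Proposition 2.1, taken at $R=2^{\kappa n}$, and Proposition 3.1, since $\|\cdot\|_{-\alpha}\le\|\cdot\|_{L^2}$.

**Remark 1.2 (the factor $\kappa$).** Theorem 1.3 of [3] displays the bound $C2^{-\nu n}$, with one exponent $\nu>0$ for all $0<\kappa\le\alpha_0/5$. Read literally, this is false: Proposition 4.1 shows that the exponent cannot exceed $\kappa\nu_*$. The proof in [3] also produces the factor $\kappa$, since its Proposition 2.2 gives the rate $2^{-\varsigma\kappa n}$ for $\varsigma<\min(2H_0,H_1,\alpha-\alpha_0)$.

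With this necessary correction, Theorem 1.1 contains the result of [3], including the independence of $C$ from $\kappa$. It also removes the restriction $\varsigma<H_1$ and enlarges the range of $\kappa$, because $\alpha_0<1$. On any interval $\kappa_0\le\kappa\le\frac15$ with $\kappa_0>0$, it gives the bound exactly as displayed in [3], with exponent $\nu\kappa_0$.

Sections 2 and 3 carry out the two steps of the proof. Section 4, which the proof does not use, treats optimality and two variants of the scheme. From now on $\alpha,\nu,\rho$ are fixed. Constants implicit in $\lesssim$ depend only on these, on $H_0,H_1$, and on the auxiliary exponents $p$ and $\beta$ below.

## 2. Construction of the solution

**Proposition 2.1.** *There are a random element $\rho\Psi$ of $\mathcal C([0,1];\mathcal H^{-\alpha})$ and a random variable $C_1$, with finite moments of all orders, such that for every $R\ge1$, almost surely,*

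$$
\sup_{t\in[0,1]}\|\rho\Psi_t-\rho\Psi^R_t\|_{-\alpha}\le C_1R^{-\nu}.
$$

The limits for different cut-offs $\rho$ are compatible, since they come from the same family $\Psi^R$. They therefore define a distribution $\Psi_t$. Taking $R=2^{\kappa n}$ shows that it is the solution considered in [3].

### 2.1. Preliminaries

**Wiener integrals.** Let $\mu(d\xi,d\eta):=c_H^2|\xi|^{1-2H_0}|\eta|^{1-2H_1}d\xi\,d\eta$. Direct integration gives, with $c_a<\infty$,

$$
\int_{D_R}|\eta|^{-2a}\,d\mu=c_a\,R^{2(2+\alpha_0-a)}\qquad\text{for }0\le a<1-H_1=\alpha_0+2H_0. \tag{2.1}
$$

For a separable Hilbert space $E$ and $g\in L^2(\mu;E)$, set

$$
I(g):=-c_H\int g(\xi,\eta)\,\frac{\xi\,\eta}{|\xi|^{H_0+\frac12}|\eta|^{H_1+\frac12}}\,\widehat W(d\xi,d\eta).
$$

This is a centered Gaussian vector in $E$, and $I$ commutes with bounded linear maps. The Wiener isometry and the equivalence of Gaussian moments read

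$$
\mathbb E\|I(g)\|^2=\int\|g\|^2d\mu,\qquad \mathbb E\|I(g)\|^p\lesssim\big(\mathbb E\|I(g)\|^2\big)^{p/2}\quad(p\ge2).\tag{2.2}
$$

Let $\mathcal F_R$ be the $\sigma$-field generated by the restriction of $\widehat W$ to $D_R$. Since $D_R=-D_R$, the restriction to the complement is independent of $\mathcal F_R$. Hence

$$
\mathbb E[I(g)\mid\mathcal F_R]=I(\mathbf 1_{D_R}g).\tag{2.3}
$$

For a random variable $Z\ge0$, write $Z^*:=\operatorname{ess\,sup}_{R\ge1}\mathbb E[Z\mid\mathcal F_R]$. Doob's inequality states that $\|Z^*\|_{L^p(\Omega)}\le\frac p{p-1}\|Z\|_{L^p(\Omega)}$ for $p>1$.

**Plane waves.** For $(\xi,\eta)\neq0$, let $f(t,x):=e^{\imath(\xi t+\eta x)}$. The solution of the heat equation with source $f$ and zero initial value is

$$
u_t(x):=\gamma_t\,e^{\imath\eta x},\qquad\gamma_t:=\int_0^te^{-\eta^2(t-s)}e^{\imath\xi s}ds=\frac{e^{\imath\xi t}-e^{-\eta^2t}}{\eta^2+\imath\xi}.
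$$

We leave the dependence on $(\xi,\eta)$ implicit. Put $\Lambda:=\max(|\xi|^{1/2},|\eta|)$, so that $D_R=\{\Lambda\le R\}$ and $|\eta^2+\imath\xi|\ge\Lambda^2$. The two expressions for $\gamma$ give, on $[0,1]\times\mathbb R$,

$$
|u|\le1,\qquad|\partial_t^k\partial_x^\ell u|\le2\Lambda^{2k+\ell-2}\quad(k,\ell\ge0).\tag{2.4}
$$

By the definition of $B^R$ and the stochastic Fubini theorem,

$$
\partial_t\partial_xB^R=I(\mathbf 1_{D_R}f),\qquad\Psi^R=I(\mathbf 1_{D_R}u).\tag{2.5}
$$

These fields are smooth and may be differentiated under $I$. Indeed, $D_R$ is bounded, so we may take for $E$ a Sobolev space of any order on a bounded rectangle.

Finally, $\|\rho e^{\imath\eta\cdot}\|_{-\alpha}^2=\int|\widehat\rho(\lambda)|^2\langle\lambda+\eta\rangle^{-2\alpha}d\lambda$, and the ratio $\langle\lambda+\eta\rangle/\langle\eta\rangle$ lies between $(2\langle\lambda\rangle)^{-1}$ and $2\langle\lambda\rangle$. Thus, apart from the trivial case $\rho\equiv0$,

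$$
\langle\eta\rangle^{-\alpha}\lesssim\|\rho e^{\imath\eta\cdot}\|_{-\alpha}\lesssim\langle\eta\rangle^{-\alpha}.\tag{2.6}
$$

### 2.2. Proof of Proposition 2.1

*Step 1: One frequency shell.* Choose $\beta\in(\nu,\nu_*)$ and put $a=\alpha_0+\beta$. Then (2.1) applies, and $\langle\eta\rangle^{-\alpha}\le|\eta|^{-a}$. For $k\ge0$ and $r=2^k$, let

$$
S^k:=\rho\,(\Psi^{2r}-\Psi^r)=I\big(\mathbf 1_{\{r<\Lambda\le2r\}}\,\rho u\big).
$$

On this shell, (2.4) gives $|\gamma_t|\le2r^{-2}$ and $|\partial_t\gamma_t|\le2$. By (2.1), (2.2) and (2.6), for $p\ge2$,

$$
\mathbb E\|S^k_t\|_{-\alpha}^p\lesssim r^{-\beta p},\qquad\mathbb E\|\partial_tS^k_t\|_{-\alpha}^p\lesssim r^{(2-\beta)p}.
$$

Since $S^k_0=0$, the fundamental theorem of calculus and Hölder's inequality yield

$$
\mathbb E\sup_t\|S^k_t\|_{-\alpha}^p\le p\int_0^1\mathbb E\Big[\|S^k_t\|_{-\alpha}^{p-1}\|\partial_tS^k_t\|_{-\alpha}\Big]dt\lesssim r^{2-\beta p}.
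$$

*Step 2: Summation.* It follows that the series

$$
Z_1:=\sum_{k\ge0}2^{\nu k}\sup_t\|S^k_t\|_{-\alpha}
$$

converges in $L^p(\Omega)$ whenever $2/p<\beta-\nu$, and hence for every finite $p$. In particular, $\rho\Psi:=\rho\Psi^1+\sum_{k\geq0}S^k$ converges almost surely in $\mathcal C([0,1];\mathcal H^{-\alpha})$.

If $2^m\le R<2^{m+1}$, then (2.3) gives

$$
\rho\Psi_t-\rho\Psi^R_t=\sum_{k\ge m}S^k_t-\mathbb E[S^m_t\mid\mathcal F_R].
$$

The norm of this difference is therefore at most $2^{-\nu m}(Z_1+Z_1^*)$. Almost surely this bound holds for all rational $t$, and so for all $t$ by continuity. Take $C_1=2^\nu(Z_1+Z_1^*)$. ∎

## 3. Discretization of the noise and of the heat operator

**Proposition 3.1.** *There is a random variable $C_2$, with finite moments of all orders, such that for all $0<\kappa\le\frac15$ and $n\ge1$, with $R=2^{\kappa n}$, almost surely,*

$$
\max_i\big\|\rho\,(\bar\Psi^{\kappa,n}_{t_i}-\Psi^R_{t_i})\big\|_{L^2(\mathbb R)}\le C_2\,2^{-\nu n/5}.
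$$

### 3.1. The maximum principle

Set $\Delta_hv^j:=h^{-2}(v^{j-1}-2v^j+v^{j+1})$ and

$$
(\mathcal Lv)_i^j:=\frac{v_{i+1}^j-v_i^j}\tau-\theta\,\Delta_hv_{i+1}^j-(1-\theta)\,\Delta_hv_i^j,\qquad\theta:=1-\frac{h^2}{6\tau}=\frac56 .
$$

Multiplying (1.2) by $2/(3\tau)$ turns it into $(\mathcal Lv)_i^j=2^{2n}\delta B_{ij}$. Equivalently,

$$
(\mathcal Lv)_i^j=\frac1{|Q_{ij}|}\int_{Q_{ij}}\partial_t\partial_xB^R,\tag{3.1}
$$

where $Q_{ij}$ is the union of the one or two cells used in $\delta B_{ij}$. Every point of $Q_{ij}$ is within $2^{-n}$ of $(t_i,x_j)$ in each coordinate.

**Lemma 3.2.** *Let $z$ be a real grid function with $(\mathcal Lz)_i^j\ge0$ for $|j|<N$ and $t_i<1$. If $z_i^j\ge0$ for $i=0$ and for $j=\pm N$, then $z\ge0$ everywhere.*

*Proof.* Suppose that $z_i\ge0$ and that $z_{i+1}$ has a negative minimum, attained at $j$. Then $|j|<N$ and $\Delta_hz_{i+1}^j\ge0$. The inequality $\mathcal Lz\ge0$ now gives

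$$
z_{i+1}^j\ge z_i^j+\frac{h^2}6\Delta_hz_i^j=\frac{z_i^{j-1}+4z_i^j+z_i^{j+1}}6\ge0,
$$

a contradiction. The lemma follows by induction on $i$. ∎

### 3.2. The case of a plane wave

Let $\bar u^n$ be the piecewise linear output of the scheme when the source $\partial_t\partial_xB^R$ in (3.1) is replaced by $f=e^{\imath(\xi t+\eta x)}$.

**Lemma 3.3.** *For all $n\ge1$, $R\ge1$, $(\xi,\eta)\in D_R$, $x\in\mathbb R$ and all $i$,*

$$
|\bar u^n_{t_i}(x)-u_{t_i}(x)|\lesssim2^{-n}R^2(1+x^2).
$$

*Proof.* The mean of $f$ over $Q_{ij}$ differs from $f(t_i,x_j)$ by at most $2^{-n}(|\xi|+|\eta|)\le2\cdot2^{-n}R^2$. Since $\partial_tu-\Delta u=f$, Taylor's formula and (2.4) give, at the grid points,

$$
|\mathcal Lu-f|\le\frac\tau2\|\partial_t^2u\|_\infty+\tau\|\partial_t\partial_x^2u\|_\infty+\frac{h^2}{12}\|\partial_x^4u\|_\infty\le(3\tau+h^2)R^2 .
$$

As $\tau,h\le2^{-n}$, we obtain

$$
|\mathcal L(\bar u^n-u)|\le\varepsilon:=6\cdot2^{-n}R^2.\tag{3.2}
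$$

The function $w(t,x):=\varepsilon(x^2+3t)$ satisfies $\mathcal Lw=\varepsilon$. At $t=0$ we have $\bar u^n=u=0$. For $|x|\ge Nh=2^{n+1}$ we have

$$
|\bar u^n-u|=|u|\le1\le w .
$$

Lemma 3.2 therefore applies to $w-\operatorname{Re}\big(\zeta(\bar u^n-u)\big)$ for every complex $\zeta$ of modulus one. It shows that $|\bar u^n-u|\le w$ at all grid points.

This proves the claim at the nodes and for $|x|\ge Nh$. Between two nodes, $\bar u^n_{t_i}$ is a convex combination of its two nodal values. On such an interval $u_{t_i}$ varies by at most $h|\eta|\le\varepsilon$, so the claim holds there too. ∎

### 3.3. Application to the fractional noise

*Proof of Proposition 3.1.* The output of the scheme is a linear function of finitely many averages of its source. By (2.5), with $R=2^{\kappa n}$,

$$
\rho\,(\bar\Psi^{\kappa,n}_{t_i}-\Psi^R_{t_i})=I\big(\mathbf 1_{D_R}\,\rho\,(\bar u^n_{t_i}-u_{t_i})\big).\tag{3.3}
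$$

Denote this random function by $X_i^n$ in the extreme case $\kappa=\frac15$, where $R=R_n:=2^{n/5}$. Lemma 3.3, (2.2) and (2.1) with $a=0$ give

$$
\big(\mathbb E\|X_i^n\|_{L^2}^p\big)^{1/p}\lesssim2^{-n}R_n^2\,\mu(D_{R_n})^{1/2}\lesssim R_n^{-5}\,R_n^2\,R_n^{2+\alpha_0}=R_n^{-(1-\alpha_0)}.
$$

There are at most $2R_n^{20}$ indexes $i$, so

$$
\mathbb E\max_i\|X_i^n\|_{L^2}^p\lesssim R_n^{20-(1-\alpha_0)p}.
$$

Since $\nu<2H_0<1-\alpha_0$, the series

$$
Z_2:=\sum_{n\ge1}R_n^\nu\max_i\|X_i^n\|_{L^2}
$$

converges in $L^p(\Omega)$ for all large $p$.

For any $\kappa\le\frac15$ we have $R\le R_n$, and (2.3) identifies (3.3) with $\mathbb E[X_i^n\mid\mathcal F_R]$. Its $L^2(\mathbb R)$-norm is thus at most $R_n^{-\nu}Z_2^*$. Taking $C_2=Z_2^*$ proves the proposition, and with it Theorem 1.1. ∎

## 4. Optimality and possible extensions

### 4.1. A lower bound

**Proposition 4.1.** *Let $\rho\not\equiv0$, $\kappa>0$ and $b>\kappa\nu_*$. There is no almost surely finite random variable $C$ such that, for every $n\ge1$, almost surely,*

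$$
\|\rho(\bar\Psi_1^{\kappa,n}-\Psi_1)\|_{-\alpha}\le C2^{-bn}.
$$

*Proof.* Let $R=2^{\kappa n}$. Proposition 2.1 and the isometry (2.2) give $\rho\Psi_1=I(\rho u_1)$. Hence

$$
Y_n:=\rho(\Psi_1-\bar\Psi_1^{\kappa,n})=I\big(\rho u_1-\mathbf 1_{D_R}\,\rho\bar u^n_1\big).
$$

The rectangle $\{R^2<\xi\le2R^2,\ \frac12\le\eta\le R\}$ is disjoint from $D_R$. On it, $|\gamma_1|\ge(1-e^{-1/4})/(3R^2)$. By (2.2) and (2.6),

$$
\sigma_n^2:=\mathbb E\|Y_n\|_{-\alpha}^2\gtrsim R^{-4H_0}\int_{1/2}^R\eta^{1-2H_1-2\alpha}d\eta .
$$

Restricting the integral to $[\frac12,1]$, and then to $[\frac R2,R]$, we find

$$
\sigma_n\gtrsim\max\big(R^{-2H_0},R^{-(\alpha-\alpha_0)}\big)=2^{-\kappa\nu_*n}.
$$

The Paley–Zygmund inequality and (2.2) with $p=4$ give

$$
\mathbb P\big(\|Y_n\|_{-\alpha}\ge\sigma_n/2\big)\ge\frac9{16}\,\frac{\sigma_n^4}{\mathbb E\|Y_n\|_{-\alpha}^4}\ge c>0,
$$

with $c$ independent of $n$. Any $C$ satisfying the stated bound therefore has $\mathbb P(C\ge2^{bn}\sigma_n/2)\ge c$ for all $n$. Since $2^{bn}\sigma_n\to\infty$, it is infinite with positive probability. ∎

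### 4.2. Variants and an open issue

*Truncating the noise in space.* In Sections 3 and 4 of [3], the discretized noise is set to zero outside $[-2^n,2^n]$, whereas (1.2) contains no such truncation. Theorem 1.1 holds under either convention. The truncation adds at most $\mathbf 1_{\{|x_j|\ge2^n\}}\le\varepsilon x_j^2$ to the right-hand side of (3.2). In Lemma 3.3 it then suffices to take $w=\varepsilon((1+t)x^2+5t)$, which satisfies

$$
\mathcal Lw\ge\varepsilon(1+x^2),\qquad\varepsilon x^2\le w\le5\varepsilon(1+x^2).
$$

*Using a single grid.* Section 5.2 of [3] asks whether convergence persists when the heat operator is discretized on the grid of the noise, so that $\tau=h=2^{-n}$ and $Nh=2^{n+1}$. It does, with the same bound (1.3).

Indeed, the mass and stiffness matrices of piecewise linear elements are $h(1+\frac{h^2}6\Delta_h)$ and $-h\Delta_h$. The implicit Euler–Galerkin scheme is thus again (3.1), with $\theta=1-h^2/(6\tau)$. Section 3 uses only that $\theta\in[0,1]$, that $\tau,h\le2^{-n}$, that $Nh=2^{n+1}$, and that there are at most $2^{4n}$ time steps. All of these still hold.

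*Removing the frequency cut-off.* The same section of [3] asks whether $B^R$ can be replaced by $B$ in the scheme. Our argument does not settle this, because the bound of Lemma 3.3 grows with $R$.
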